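\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rice}{Ric_e}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\ts}{\tilde s}
\newcommand{\tu}{\tilde u}
\newcommand{\tth}{\tilde\theta}

\title{Thresholds for the entropic curvature of the hardcore model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hardcore model with fugacity $\beta$ on a graph of maximum degree $\Delta$ is known to have positive entropic curvature when $\beta\Delta\le1$. We extend this to $\beta\Delta\le5/4$ for every graph. If any two vertices have $o(\Delta)$ common neighbours, we extend it to $\beta\Delta<c_*-o(1)$ for an explicit constant $c_*=1.7455\ldots$. This threshold is sharp along every sequence of regular bipartite graphs of this kind, such as high-dimensional even tori, and the assumption on common neighbours cannot be dropped. Moreover, for every $\Delta\ge3$ the curvature can be negative strictly inside the uniqueness regime.
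\end{abstract}

\tableofcontents

\section{Introduction}

We consider the continuous time hardcore dynamics on a finite simple graph $(V,E)$ with maximum degree $\Delta$. Its state space $\Omega$ consists of the independent sets. Each particle is removed at rate $1$, and a particle is added at rate $\beta>0$ wherever this is allowed. The reversible measure is $m(\eta)\propto\beta^{|\eta|}$.

\paragraph*{Entropic curvature}
Erbar and Maas \cite{EM} defined the entropic curvature $\rice$ of a reversible Markov chain as the best constant of geodesic convexity of the relative entropy, for the transport metric $\mathscr W$ of \cite{Maas}; see also \cite{Mielke}. A bound $\rice\ge K>0$ gives contraction of $\mathscr W$ at rate $K$ along the heat flow, an HWI inequality, and the modified log-Sobolev inequality with constant $2K$ \cite{EM}.

\paragraph*{The hardcore model and Pedrotti's result}
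Convex entropy decay for the hardcore model was proved in \cite{DPP,Conforti}, and positive entropic curvature by Erbar, Henderson, Menz and Tetali \cite{EHMT}. The best curvature bound we know of is the hardcore part of Pedrotti's main theorem \cite[Thm.~1.1]{Ped}, which rests on Conforti's coupling rates:
\begin{equation}\label{eq:ped}
\rice\ge\frac{1-\beta(\Delta-1)}2+\min\{\beta,1-\beta\Delta\}\qquad\text{if }\beta\Delta\le1.
\end{equation}
All these results require $\beta\Delta\le1$. In contrast, the spectral gap \cite{CFYZ} and, for bounded $\Delta$, the modified log-Sobolev constant \cite{CLV} are bounded below independently of $|V|$ in the whole uniqueness regime
\[
\beta<\beta_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},\qquad\text{where }\beta_c(\Delta)>\frac e{\Delta-2}.
\]
It is natural to ask whether the curvature also stays positive up to $\beta_c(\Delta)$ and, if not, where it changes sign.

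\paragraph*{Our contribution and organization of the paper}
Let $N_x$ be the set of neighbours of $x$ and put $\kappa=1+\max_{x\ne z}|N_x\cap N_z|$. Define
\begin{equation}\label{eq:cstar}
\theta(s)=\frac{s-1}{\log s},\qquad \ell(s)=\frac{s+\theta(s)}{3-\theta(s)},\qquad
c_*=\min_{0<s<1}\frac{\ell(s)e^{\ell(s)}}s=1.7455\ldots
\end{equation}

\begin{theorem}[Cf. Sections \ref{sec:lower}, \ref{sec:upper}]\label{thm:main}
For the hardcore model the following hold.
\begin{enumerate}
\item[(i)] On every graph, if $\beta\Delta\le\frac54$, then
\[
\rice\ge\frac12-\frac25\beta\Delta+\frac5{16}\beta>0.
\]
\item[(ii)] Consider a sequence of graphs and fugacities with $\kappa/\Delta\to0$ and $\beta\Delta\to c\in(0,\infty)$. If $c<c_*$, then
\[
\liminf\rice\ge\frac12\Big(1-\frac c{c_*}\Big).
\]
If the graphs are also regular and bipartite, then $\limsup\rice\le\frac32(1-c/c_*)$ for $c\le c_*$, and $\limsup\rice<0$ for $c>c_*$.
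\item[(iii)] On $K_{\Delta,\Delta}$ with $\Delta\ge2$, we have $\rice<0$ whenever $\beta(\Delta-1)\ge\frac{11}5$.
\item[(iv)] There are $c<c_*$ and a sequence of regular bipartite graphs with $\Delta\to\infty$, $\beta\Delta\to c$ and $\limsup\rice<0$.
\end{enumerate}
\end{theorem}

By (ii), on hypercubes and even tori of large dimension the curvature changes sign at $\beta\sim c_*/\Delta$, whereas $\beta_c(\Delta)\sim e/\Delta$. By (iii), positivity in the whole uniqueness regime fails for every $\Delta\ge3$. By (iv), the hypothesis on $\kappa$ in (ii) cannot be dropped. We do not determine the worst-case threshold over all graphs, and we do not treat the Curie--Weiss and Ising parts of \cite[Thm.~1.1]{Ped}.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} recalls the inequality that characterizes $\rice$.
\item Section \ref{sec:method} contains the method. We start from a Bochner-type decomposition, as in \cite{DPP,FM,EHMT,Ped}, but keep a non-negative remainder which is discarded there. The remainder shows that the neighbours of a free vertex must often be blocked, even under an arbitrary change of measure.
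\item Section \ref{sec:lower} proves the lower bounds, using two inequalities in two real variables that are verified in the appendices.
\item Section \ref{sec:upper} proves the upper bounds.
\end{itemize}
The idea of profiting from blocked neighbours comes from the coupling arguments of \cite{Vigoda,EHSVY}. For the spectral gap on graphs of girth at least five, a reduction to stars was recently developed by Chen and Liu \cite{CL}; see also \cite{GJMPPS} for the Bochner method. Those works do not concern entropic curvature, where the additional unknown density is the main difficulty and changes the threshold.

\section{Preliminaries and main inequality}\label{sec:prelim}

Call $x\notin\eta$ \emph{free} if $\eta+x:=\eta\cup\{x\}\in\Omega$, and let $F=F(\eta)$ be the set of free vertices. The generator is
\[
L\psi(\eta)=\beta\sum_{x\in F}\big(\psi(\eta+x)-\psi(\eta)\big)+\sum_{x\in\eta}\big(\psi(\eta-x)-\psi(\eta)\big).
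\]
For a strictly positive probability density $\rho$ and $\psi\colon\Omega\to\mathbb R$, let $\nu=\rho m$ and write $\E$ for expectation under $\nu$. For $x\in F$ set
\[
s_x=s_x(\eta)=\frac{\rho(\eta+x)}{\rho(\eta)},\qquad u_x=u_x(\eta)=\psi(\eta+x)-\psi(\eta),
\]
so that $\nu(\eta+x)=\beta s_x\nu(\eta)$. Let $\Theta(A,B)=\int_0^1A^{1-a}B^a\,da$ be the logarithmic mean. With $\Theta$ and $\nabla\Theta$ evaluated at $(\rho(\eta),\rho(\eta+x))$, put
\begin{align*}
\cA&=\beta\sum_\eta\sum_{x\in F}m(\eta)\,\Theta\,u_x^2,\\
2\cB&=\beta\sum_\eta\sum_{x\in F}m(\eta)\Big\{\nabla\Theta\cdot\big(L\rho(\eta),L\rho(\eta+x)\big)u_x^2-2\Theta\,u_x\big(L\psi(\eta+x)-L\psi(\eta)\big)\Big\}.
\end{align*}
By \cite[Thm.~4.5]{EM}, $\rice$ is the largest $K$ such that $\cB\ge K\cA$ for all $\rho,\psi$. This is the normalization of \cite{Ped}. Taking $\rho\equiv1$ and $\psi$ an eigenfunction shows that the spectral gap is at least $\rice$.

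\subsection{The logarithmic mean}
We use the following functions of $s=e^t>0$:
\begin{gather*}
\theta=\Theta(1,s),\qquad\theta_1=\partial_1\Theta(1,s)=\int_0^1(1-a)s^a\,da,\qquad\theta_2=\partial_2\Theta(1,s)=\int_0^1(1-a)s^{-a}\,da,\\
\sigma=\frac\theta{\sqrt s}=\frac{\sinh(t/2)}{t/2},\qquad p=\sqrt{s\theta_1},\qquad q=\min\{\sqrt s,1\}.
\end{gather*}
For any function $f$ of $s$ we abbreviate $f_x=f(s_x)$ and $\tilde f=f(\ts)$.

\begin{lemma}\label{lem:basic}
For all $s,A,B>0$:
\begin{enumerate}
\item $\theta=\theta_1+s\theta_2$ and $\sigma^2=\theta_1+\theta_2$. Hence $(s-1)\theta_1=\theta^2-\theta$, $(1-s)\theta_2=\sigma^2-\theta$ and $p\le\theta$. If $s\ge1$, then $p\ge\theta/\sqrt2$.
\item $A\theta_1+B\theta_2\ge\Theta(A,B)\ge\sqrt{AB}$.
\item $\theta\le\frac16(1+4\sqrt s+s)\le\frac14(1+\sqrt s)^2$, $\ \theta_1\ge\frac12s^{1/3}$, $\ \theta_2\ge\frac12s^{-1/3}$ and $\sigma\ge1+t^2/24$.
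\item $\theta_1\le\frac16+\frac13\theta$. If $s\ge1$, then $\Theta(\frac14,s)\ge\frac{11}{18}\theta-\frac19\ge\frac12\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 is a direct computation. Statements 2 and 3 follow from concavity and homogeneity of $\Theta$, Jensen's inequality, Simpson's rule and the series of $\sinh$.

For 4, let $k$ be the affine function agreeing with $a\mapsto s^a$ at $0$ and $\frac23$. By convexity,
$\frac13\theta-\theta_1=\int_0^1(a-\frac23)s^a\,da\ge\int_0^1(a-\frac23)k(a)\,da=-\frac16$.
Integrating $4^{a-1}\ge\frac12+(a-\frac12)\log2$ against $s^a$ then gives
$\Theta(\frac14,s)\ge\frac\theta2+(\frac\theta2-\theta_1)\log2\ge\frac\theta2+\frac{\log2}6(\theta-1)$, and $\log2>\frac23$.
\end{proof}

\subsection{The constant $c_*$}\label{sec:cstar}
As functions of $t$, both $\ell/s=(1+\theta/s)/(3-\theta)$ and $\ell$ are log-convex, and $\ell$ is strictly increasing. Thus $\log(\ell e^\ell/s)$ is strictly convex in $t$. Its derivative is
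\[
\frac{3\ell^2+\ell\theta-(1+\ell)^2\theta_1}{s+\theta}.
\]
The numerator equals $-0.0002\ldots$ at $s=0.328$ and $0.0010\ldots$ at $s=0.329$. So the minimizer $s_*$ in \eqref{eq:cstar} is unique, and with $\ell_*=\ell(s_*)$ we have
\begin{equation}\label{eq:num}
0.328<s_*<0.329,\qquad0.6028<\theta(s_*)<0.6036,\qquad0.3883<\ell_*<0.3892.
\end{equation}
The stationarity condition can also be written as
\begin{equation}\label{eq:stat}
\frac d{ds}\Big|_{s=s_*}\frac s{\ell(s)}=\frac1{1+\ell_*}.
\end{equation}

\section{Stars and curvature lower bounds}\label{sec:method}

All sums over vertices inside $\E$ run over free vertices, and pairs are ordered. We write $x\perp z$ if $x,z$ are distinct and non-adjacent. For a function $h\ge0$ of $s$, let
\[
\cN[h]=\beta\,\E\sum_xh_xu_x^2,\qquad
\cN_k[h]=\beta^2\,\E\sum_xh_xu_x^2\;\#\{y\in N_x:|\eta\cap N_y|=k\}.
\]
For $k=0$ the neighbours counted are exactly the free ones. Clearly
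\begin{equation}\label{eq:budget}
\cA=\cN[\theta],\qquad\sum_{k\ge0}\cN_k[h]\le\beta\Delta\,\cN[h].
\end{equation}
Next, define
\[
J(s,u;\ts,\tu)=(\theta_1+\ts\theta_2-\tth)\,u^2+\tth\,(u-\tu)^2 .
\]
The first coefficient is the gap at $\ts$ between the strictly concave function $\theta$ and its tangent at $s$, so both terms are non-negative. For free $x\perp z$, put $\ts_x=s_x(\eta+z)$, $\tu_x=u_x(\eta+z)$ and
\[
R_{xz}=s_zJ(s_x,u_x;\ts_x,\tu_x)+J(\ts_x,\tu_x;s_x,u_x)\ge0.
\]

\begin{lemma}\label{lem:identity}
We have $2\cB=\cN[\theta+\sigma^2]+\beta\cN[\theta+\theta^2]+\cE+\cR$, where
\[
\cE=\beta^2\,\E\sum_{x\sim y}\big\{(s_y-1)\theta_1(s_x)u_x^2+(\theta_x+\theta_y)u_xu_y\big\},\qquad
\cR=\beta^2\,\E\sum_{x\perp z}R_{xz}.
\]
\end{lemma}
\begin{proof}
Expand $L\rho$ and $L\psi$ in the summand $(\eta,x)$ of $2\cB$, and sort the terms by the updated vertex. We write $s=s_x$, $u=u_x$ and omit a factor $\beta\nu(\eta)$. Updating $x$ gives
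\[
[\beta(s-1)\theta_1+(1-s)\theta_2+2(1+\beta)\theta]u^2=[\theta+\sigma^2+\beta(\theta+\theta^2)]u^2.
\]
A free $y\sim x$ can be added to $\eta$ but not to $\eta+x$, and gives $\beta[(s_y-1)\theta_1u^2+2\theta uu_y]$. These terms sum to $\cE$. Adding a free $z\perp x$ gives
\[
\beta[s_z(\theta_1+\ts\theta_2)u^2+\theta u^2-2\theta u\tu].
\]
We pair this with the removal of $z$ in the summand $(\eta+z,x)$, which gives
\[
\beta[(\tth_1+s\tth_2)\tu^2+s_z\tth\tu^2-2s_z\tth u\tu].
\]
The last two expressions add up to $\beta R_{xz}$, and all terms are accounted for.
\end{proof}

We bound $\cE$ in terms of the non-negative quantities
\[
\cQ[f]=\beta\,\E\sum_y\Big(\beta\sum_{x\sim y:\,u_xu_y<0}f_x|u_x|\Big)^2,\qquad
\cT=\beta^2\,\E\sum_{x\sim y:\,u_xu_y>0}(p_xp_y+\theta_x+\theta_y)u_xu_y.
\]

\begin{lemma}\label{lem:reduction}
Let $h\ge\theta_1$ and $G_h(s,\ts)=h(s)+(\ts-1)\theta_1(s)$. Suppose that $\chi_1,\chi_2,f_1,f_2\ge0$ satisfy
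\begin{equation}\label{eq:edge}
\sqrt{G_h(s,\ts)G_h(\ts,s)}+\sum_{i=1}^2(\tilde\chi_if_i+\chi_i\tilde f_i)\ge\theta+\tth\qquad\text{for all }s,\ts>0.
\end{equation}
Then $\cE\ge\cT-\cN_0[h]-\sum_i\big(\cN[\chi_i^2]+\cQ[f_i]\big)$.
\end{lemma}
\begin{proof}
An edge $\{x,y\}$ with free endpoints contributes to $\cE+\cN_0[h]$ the term
\[
G_h(s_x,s_y)u_x^2+G_h(s_y,s_x)u_y^2+2(\theta_x+\theta_y)u_xu_y.
\]
If $u_xu_y\ge0$, this is at least $2(p_xp_y+\theta_x+\theta_y)u_xu_y$, because $G_h(s,\ts)\ge\ts\theta_1$. If $u_xu_y<0$, by \eqref{eq:edge} it is at least $-2\sum_i(\chi_i(s_y)f_i(s_x)+\chi_i(s_x)f_i(s_y))|u_xu_y|$. Sum over the edges, and for each $y$ and $i$ use $2AB\le A^2+B^2$ with $A=\chi_i(s_y)|u_y|$ and $B$ the bracket in $\cQ[f_i]$.
\end{proof}

Without the terms $\chi_i,f_i$, condition \eqref{eq:edge} forces $h(1)\ge2=(\theta+\sigma^2)(1)$, which leads to the restriction $\beta\Delta\le1$. We will instead pay for $\cQ$ with $\cR$ and with the terms $\cN_k$, $k\ge1$, in \eqref{eq:budget}.

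\subsection{One blocking particle}
Set $\Lambda_0=\theta+\sigma^2-\frac25\ge\theta$.

\begin{proposition}\label{prop:one}
On every graph,
\[
\tfrac34\cQ[p]+\tfrac38\cQ[q]\le\cN_1[\Lambda_0]+\beta\Delta\Big(\cR+\cT+\beta\cN[\tfrac34\theta^2+\tfrac38\theta]\Big).
\]
\end{proposition}
\begin{proof}
We first note that
\[
\frac{\theta^2}{2\theta+\sigma^2-1}\le\Theta(\tfrac14,s).
\]
For $s\ge1$ this follows from Lemma \ref{lem:basic}(4). For $s\le1$ we have $1\le1/\theta\le1/\sqrt s$, so the reciprocal of the left side is $1+1/s-(1/\theta-1)^2\ge2/\sqrt s$, while $\Theta(\frac14,s)\ge\sqrt s/2$. Minimizing over $\tu$ and using Lemma \ref{lem:basic}(2), we deduce
\begin{equation}\label{eq:J}
J(s,u;\ts,\tu)+(\tth+\tilde\sigma^2-1)\tu^2\ge\big[\theta_1+\ts\theta_2-\Theta(\tfrac14,\ts)\big]u^2\ge\tfrac34\theta_1u^2.
\end{equation}

Let $x\perp z$ be free, with $\ts_z=s_z(\eta+x)$ and $\tu_z=u_z(\eta+x)$. Then $\tu_x-u_x=\tu_z-u_z=:\delta$. The second term of $R_{xz}$ is at least $\theta_x\delta^2$. Since $q^2\le\min\{s,\theta\}$,
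\[
\theta_x\delta^2+\tfrac35s_x\tu_z^2\ge q_x^2\big[\delta^2+\tfrac35(u_z+\delta)^2\big]\ge\tfrac38q_x^2u_z^2.
\]
Add this, $s_z$ times \eqref{eq:J} at $x$, and the same two bounds with $x,z$ exchanged. With $k_{xz}=\frac34p_xp_z+\frac38q_xq_z$, the AM--GM inequality gives
\begin{equation}\label{eq:pair}
R_{xz}+R_{zx}+s_z\Lambda_0(\ts_x)\tu_x^2+s_x\Lambda_0(\ts_z)\tu_z^2\ge2k_{xz}|u_xu_z|.
\end{equation}

Now $\frac34\cQ[p]+\frac38\cQ[q]=\beta^3\E\sum_{x,z}n_{xz}k_{xz}|u_xu_z|$, where $n_{xz}\le\Delta$ counts the free $y\in N_x\cap N_z$ with $u_xu_y<0$ and $u_zu_y<0$. In particular $n_{xz}=0$ unless $u_xu_z>0$. The pairs with $x=z$ contribute at most $\beta^2\Delta\cN[\frac34\theta^2+\frac38\theta]$. Those with $x\sim z$ contribute at most $\beta\Delta\cT$. By \eqref{eq:pair}, the others contribute at most
\[
\beta\Delta\cR+\beta^2\sum_\eta\sum_{x\perp z}n_{xz}\,\nu(\eta+z)\Lambda_0(\ts_x)\tu_x^2.
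\]
If $y$ is counted by $n_{xz}$, then $z$ is its only occupied neighbour in $\eta+z$. Hence $(\eta+z,x,y)$ determines $z$, and the last term is at most $\cN_1[\Lambda_0]$.
\end{proof}

\subsection{Many blocking particles}
When $\beta\kappa$ is small, each $R_{xz}$ is shared among few stars, and we obtain an asymptotically sharp estimate.

\begin{proposition}\label{prop:many}
Let $\Lambda>0$ be continuous, $S\ge1$, $\varepsilon>0$, and $\varphi_S=\sqrt{s\Lambda}\,\mathbf 1_{[1/S,S]}$. There is $\delta=\delta(\Lambda,S,\varepsilon)>0$ such that, if $\beta\Delta\le2$ and $\beta\kappa\le\delta$, then
\[
e^{\ell_*}\big((1-\ell_*)\cN_0[\Lambda]+\cQ[\varphi_S]\big)\le(1+\varepsilon)\beta\Delta\,\cN[\Lambda]+\tfrac12\cR.
\]
\end{proposition}
\begin{proof}
Constants $C$ depend only on $\Lambda,S,\varepsilon$.

\emph{Reduction to one star.} Fix $\xi\in\Omega$ and $y\in F(\xi)$, and let $U=N_y\cap F(\xi)$. Write $w_x=\sqrt{\Lambda_x}|u_x|$. Quantities without an argument are evaluated at $\xi$. Summing over the $\eta\in\Omega$ with $\xi\subset\eta\subset\xi\cup U$, set
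\[
M_1=\sum_\eta\frac{\nu(\eta)}{\nu(\xi)}\,\beta\sum_{x\in U\cap F(\eta)}w_x(\eta)^2,\qquad
M_2=\sum_\eta\frac{\nu(\eta)}{\nu(\xi)}\,\beta^2\sum_{\substack{x,z\in U\cap F(\eta)\\x\perp z}}R_{xz}(\eta).
\]
Since $\xi=\eta\setminus N_y$, we have $\sum_{\xi,y}\beta\nu(\xi)M_1\le\beta\Delta\cN[\Lambda]$ and $\sum_{\xi,y}\beta\nu(\xi)M_2\le\beta\kappa\cR$. It therefore suffices to show that
\begin{equation}\label{eq:star}
e^{\ell_*}\Big[(1-\ell_*)\beta\sum_Uw_x^2+\Big(\beta\sum_U\varphi_S(s_x)|u_x|\Big)^2\Big]\le M_1+\varepsilon\beta\sum_Uw_x^2+\frac{M_2}{2\beta\kappa}.
\end{equation}
By homogeneity assume $\beta\sum_Uw_x^2=1$. Then $\beta\sum_U\varphi_S(s_x)|u_x|\le\sqrt{2S}$, so the left side is at most $C$. We may thus assume $M_2\le C\beta\kappa$.

\emph{Truncation.} For $a\in(0,1)$ let
\[
A=\{x\in U:\ 1/S\le s_x\le S,\ a\le w_x\le1/a\},\qquad\lambda=\beta\sum_As_x\le2S,\qquad W=\beta\sum_Aw_x^2\le1.
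\]
The vertices of $U\setminus A$ contribute at most $3a\sqrt S$ to $\beta\sum_U\varphi_S(s_x)|u_x|$, and those of $A$ at most $\sqrt{\lambda W}$. Fix $a=a(S,\varepsilon)$ so small that the left side of \eqref{eq:star} is at most
\[
e^{\ell_*}(1-\ell_*+\lambda W)+\tfrac\varepsilon2\le1+(e^\lambda-1)W+\tfrac\varepsilon2.
\]
Here we used $e^{\ell_*}(1-\ell_*+r)\le e^r$ at $r=0$ and $r=\lambda$. It remains to prove
\begin{equation}\label{eq:M1}
M_1\ge1+(e^\lambda-1)W-\tfrac\varepsilon2.
\end{equation}

\emph{Good tuples.} Fix $n$ with $\sum_{k>n}(2S)^k/k!\le\varepsilon/6$, and a tolerance $\tau\in(0,\frac12)$. We define \emph{good} tuples of elements of $A$ recursively. Tuples of length one are good. A tuple $(x_1,\dots,x_j,z,x)$, $j\ge0$, is good if:
\begin{enumerate}
\item[(a)] $(x_1,\dots,x_j,z)$ and $(x_1,\dots,x_j,x)$ are good;
\item[(b)] $x\perp z$;
\item[(c)] for $\eta=\xi+x_1+\dots+x_j$, both $s_x(\eta+z)/s_x(\eta)$ and $u_x(\eta+z)/u_x(\eta)$ lie in $[1-\tau,1+\tau]$.
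\end{enumerate}
By induction, a good tuple $(x_1,\dots,x_k,x)$ consists of distinct, pairwise non-adjacent vertices, and its initial segments are good. Moreover, passing from $\xi$ to $\eta=\xi+x_1+\dots+x_k$ multiplies $s_x$ and $u_x$ by factors in $[(1-\tau)^k,(1+\tau)^k]$. Hence, for $k\le n$,
\[
\frac{\nu(\eta)}{\nu(\xi)}w_x(\eta)^2\ge(1-\omega(\tau))\,\beta^ks_{x_1}\cdots s_{x_k}w_x^2,
\]
where $\omega(\tau)\to0$ as $\tau\to0$ and $\omega$ depends only on $\Lambda,S,n$. Fix $\tau$ with $\omega(\tau)e^{2S}\le\varepsilon/6$.

Let $b_k$ be $\beta^k$ times the number of tuples in $A^k$ that are not good. Each $\eta$ with $|\eta\setminus\xi|=k$ has $k!$ orderings, and $s_{x_1}\cdots s_{x_k}w_x^2\le S^na^{-2}$. Therefore
\[
M_1\ge1+(e^\lambda-1)W-\frac\varepsilon3-C\sum_{k\le n+1}b_k.
\]

Suppose that a tuple of length at most $n+1$ satisfies (a) and (b), but not (c). Then $s_x(\eta)$ and $s_z(\eta)$ lie in $[1/C,C]$, $|u_x(\eta)|\ge1/C$, and $\nu(\eta)/\nu(\xi)\ge\beta^j/C$. Evaluating at $\eta$ and using strict concavity of $\theta$, we get
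\[
R_{xz}\ge s_z\big[\theta_1(s_x)+\ts_x\theta_2(s_x)-\theta(\ts_x)\big]u_x^2+\theta_x(u_x-\tu_x)^2\ge1/C.
\]
Also $\beta|A|\le2$, and since $A\subset N_y$, each $x\in A$ is equal or adjacent to at most $\kappa$ elements of $A$. Sorting tuples by the first condition that fails gives
\[
b_1=0,\qquad b_k\le4b_{k-1}+2^{k-1}\beta\kappa+CM_2\quad(2\le k\le n+1).
\]
Thus $b_k\le C\beta\kappa$, and \eqref{eq:M1} holds for $\delta$ small enough.
\end{proof}

\section{Applications}\label{sec:lower}

\subsection{Arbitrary graphs}
The following instance of \eqref{eq:edge} is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:edgeA}
The function $h=\frac45\Lambda_0$ satisfies $h\ge\theta_1$ and
\[
\sqrt{G_h(s,\ts)G_h(\ts,s)}+\tfrac25(p+\tilde p)+\tfrac15(q+\tilde q)\ge\theta+\tth\qquad\text{for all }s,\ts>0.
\]
\end{proposition}

\subsubsection*{Proof of Theorem \ref{thm:main}(i)}
Apply Lemma \ref{lem:reduction} with $\chi_1^2=\frac4{15}$, $f_1^2=\frac35p^2$, $\chi_2^2=\frac2{15}$ and $f_2^2=\frac3{10}q^2$. Together with Lemma \ref{lem:identity}, this gives
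\[
2\cB\ge\cN[\Lambda_0]+\beta\cN[\theta+\theta^2]+\cR+\cT-\tfrac45\Big(\cN_0[\Lambda_0]+\tfrac34\cQ[p]+\tfrac38\cQ[q]\Big).
\]
By Proposition \ref{prop:one}, \eqref{eq:budget} and $\frac45\beta\Delta\le1$, we conclude that
\[
2\cB\ge(1-\tfrac45\beta\Delta)\cN[\Lambda_0]+\tfrac58\beta\cN[\theta]\ge\big(1-\tfrac45\beta\Delta+\tfrac58\beta\big)\cA.
\]
This proves (i).\qed

\begin{remark}[Comparison with \cite{Ped}]
The range of $\beta$ is larger than in \eqref{eq:ped} for every $\Delta$. For $\Delta\ge12$ the constant is also larger throughout $\beta\Delta\le1$, since the difference is at least $\beta(\frac\Delta{10}-\frac{19}{16})$. At $\beta\Delta=1$, \eqref{eq:ped} gives $\frac1{2\Delta}$, while (i) gives more than $\frac1{10}$.
\end{remark}

\subsection{Graphs with few common neighbours}
The lower bound in Theorem \ref{thm:main}(ii) follows from the next statement, because $\beta\kappa=\beta\Delta\cdot\kappa/\Delta\to0$.

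\begin{theorem}\label{thm:sparse}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $\beta\kappa\le\delta$ and $K:=\frac12(1-\beta\Delta/c_*-9\varepsilon)\ge0$, then $\rice\ge K$.
\end{theorem}

To prove it, define
\[
b=\frac{\ell_*}{1+\ell_*}\Big(1+\frac{s_*}{\theta(s_*)}\Big),\qquad\Lambda=\theta+(1-b)\sigma^2,\qquad\gamma=\frac{(1-\ell_*)s_*}{\ell_*},\qquad\mu=\sqrt{\frac{bs_*}{\ell_*}}.
\]
The constant $b$ is chosen so that $b\sigma^2=\ell_*\Lambda$ at $s_*$. By \eqref{eq:num},
\begin{equation}\label{eq:num2}
0.43<b<0.434,\qquad\gamma>0.514,\qquad\mu>0.6.
\end{equation}
Let $\varphi=\sqrt{s\Lambda}$ and $\varphi_S=\varphi\mathbf 1_{[1/S,S]}$. The next inequality, which is an equality at $s=\ts=s_*$, is proved in Appendix \ref{app:B}.

\begin{proposition}\label{prop:edgeB}
The function $h=\gamma\Lambda$ satisfies $h-\theta_1\ge0.054\,\theta+0.216\,\sigma^2$ and
\[
\sqrt{G_h(s,\ts)G_h(\ts,s)}+\mu(\tilde\sigma\varphi+\sigma\tilde\varphi)\ge\theta+\tth\qquad\text{for all }s,\ts>0.
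\]
\end{proposition}

\subsubsection*{Proof of Theorem \ref{thm:sparse}}
Since $K\ge0$, we have $\varepsilon\le\frac19$ and $\beta\Delta\le c_*<2$. We claim that, for $S=S(\varepsilon)$ large enough,
\begin{equation}\label{eq:trunc}
\sqrt{G_h(s,\ts)G_h(\ts,s)}+\mu(\tilde\sigma\varphi_S+\sigma\tilde\varphi_S)+\varepsilon(\tilde\sigma p+\sigma\tilde p)\ge\theta+\tth.
\end{equation}
Assume $s\ge\ts$. If both lie in $[1/S,S]$, use Proposition \ref{prop:edgeB}. Otherwise we show that the left side is at least $2\theta$.
\begin{itemize}
\item If $s\le1$, then $\ts<1/S$, and the square root is at least $0.2\,\sigma(1/S)\ge2$.
\item If $s>1$ and $\tilde\sigma\ge3/\varepsilon$, then $\varepsilon\tilde\sigma p\ge3\theta/\sqrt2\ge2\theta$.
\item If $s>1$ and $\tilde\sigma<3/\varepsilon$, then $\ts$ lies in a compact subset of $(0,\infty)$ depending only on $\varepsilon$. For large $S$ this forces $s>S$. Then $G_h(s,\ts)G_h(\ts,s)\ge0.05\,\theta\cdot s\tth_1\ge4\theta^2$, because $s/\theta\to\infty$ as $s\to\infty$.
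\end{itemize}
This proves \eqref{eq:trunc}. Apply Lemma \ref{lem:reduction} with
\[
\chi_1=\sqrt b\,\sigma,\qquad f_1=\sqrt{s_*/\ell_*}\,\varphi_S,\qquad\chi_2=\sqrt\varepsilon\,\sigma,\qquad f_2=\sqrt\varepsilon\,p.
\]
Since $s_*/\ell_*=e^{\ell_*}/c_*$, we get
\[
2\cB\ge\cN[\Lambda]+\beta\cN[\theta+\theta^2]+\cR+\cT-\frac{e^{\ell_*}}{c_*}\big((1-\ell_*)\cN_0[\Lambda]+\cQ[\varphi_S]\big)-\varepsilon\cN[\sigma^2]-\varepsilon\cQ[p].
\]
We have $\sigma^2\le2\Lambda$ and $\Lambda_0\le2\Lambda$. Proposition \ref{prop:one} therefore gives
\[
\cQ[p]\le\tfrac83\big(2\cN[\Lambda]+\cR+\cT+\beta\cN[\theta+\theta^2]\big).
\]
Take $\delta$ from Proposition \ref{prop:many}. As $\frac83\varepsilon\le\frac12$, the coefficients of $\cR$, $\cT$ and $\cN[\theta+\theta^2]$ remain non-negative, and
\[
2\cB\ge\big(1-\beta\Delta/c_*-\varepsilon-2\varepsilon-\tfrac{16}3\varepsilon\big)\cN[\Lambda]\ge2K\cA.
\]
This concludes the proof.\qed

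\section{Upper bounds and related problems}\label{sec:upper}

In this section the graph is bipartite with classes $V^\pm$, and $\rho(\eta)\propto s^{|\eta|}$ for a constant $s\in(0,1)$. Thus $s_x\equiv s$, and $\nu$ is the hardcore measure with fugacity $\beta s$. For $\psi=|\eta\cap V^+|-|\eta\cap V^-|$ we have $\cR=0$, and Lemma \ref{lem:identity} yields
\begin{equation}\label{eq:test}
2s\rice\le s+\theta+\beta s(1+\theta)-(3-\theta)\frac{\E\sum_{x\in F}Y_x}{\E|F|},\qquad Y_x=\beta s|N_x\cap F|.
\end{equation}

\subsection{Complete bipartite graphs: proof of Theorem \ref{thm:main}(iii)}
Take $s=\frac2{5\beta(\Delta-1)}\le\frac2{11}$, so that $\theta<0.48$. Two adjacent vertices are both free only if $\eta=\emptyset$. Hence the fraction in \eqref{eq:test} equals
\[
\beta s\Delta(1+\beta s)^{1-\Delta}\ge(\tfrac25+\beta s)e^{-2/5}.
\]
Since $(3-\theta)e^{-2/5}>1.68$, the right side of \eqref{eq:test} is less than $0.662+1.48\beta s-1.68(\frac25+\beta s)<0$.\qed

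\subsection{Sharpness of $c_*$: end of the proof of Theorem \ref{thm:main}(ii)}
We use two facts. First, if $\beta s\Delta\le1$, part (i) bounds the spectral gap at fugacity $\beta s$ from below by $\frac1{10}$, so
\begin{equation}\label{eq:PI}
\Var_\nu Y\le10\beta s\,\E\sum_{z\in F}\big(Y(\eta+z)-Y(\eta)\big)^2.
\end{equation}
Second, for $A\subset V$ and $Y=\beta s|A\cap F|$,
\begin{equation}\label{eq:poisson}
\big|\nu(\eta\cap A=\emptyset)-e^{-\E Y}\big|\le\sqrt{\Var_\nu Y}.
\end{equation}
Indeed, $g(r)=\E\,r^{|\eta\cap A|}$ satisfies $g'(r)=\E[Yr^{|\eta\cap A|}]$. Thus $|g'-(\E Y)g|\le\sqrt{\Var_\nu Y}$ on $[0,1]$, and we integrate the derivative of $g(r)e^{-r\E Y}$.

Now take regular bipartite graphs as in (ii). Fix $s$ with $cs<1$, and let $\lambda$ solve $\lambda e^\lambda=cs$. Adding $z\ne x$ changes $|N_x\cap F|$ by at most $\kappa$, and these changes sum over $z$ to at most $\Delta(\Delta+1)$. Adding $x$ changes it by at most $\Delta$. By \eqref{eq:PI}, $\Var_\nu Y_x=O(\beta\kappa)\to0$.

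Since $\nu(x\in F)=\nu(\eta\cap N_x=\emptyset)/(1+\beta s)$, \eqref{eq:poisson} gives, uniformly in $x$,
\[
\nu(x\in F)=e^{-\E Y_x}+o(1),\qquad\E Y_x=\frac{cs}\Delta\sum_{y\sim x}e^{-\E Y_y}+o(1).
\]
As $cs<1$, it follows that $\max_x|\E Y_x-\lambda|\to0$. So the fraction in \eqref{eq:test} tends to $\lambda$, and
\[
\limsup\rice\le\frac{3-\theta(s)}{2s}\big(\ell(s)-\lambda\big).
\]
Note that $c_*s_*<1$. If $c>c_*$, take $s=c_*s_*/c<s_*$. Then $\lambda=\ell_*>\ell(s)$, and the bound is negative. If $c\le c_*$, take $s=s_*$. Then $\lambda\le\ell_*$, so $\lambda=cs_*e^{-\lambda}\ge\ell_*c/c_*$. The bound is then at most $\frac12(1+\theta(s_*)/s_*)(1-c/c_*)\le\frac32(1-c/c_*)$.\qed

\subsection{Many common neighbours: proof of Theorem \ref{thm:main}(iv)}
Take the Cartesian product of $K_{n,n}$ with the $d$-dimensional hypercube. It is bipartite and vertex-transitive, with $\Delta=n+d$. We call the copies of $K_{n,n}$ \emph{blocks} and the remaining edges \emph{external}. Let $s=s_*$, fix a small $\tau>0$, and put $v=\ell_*-\tau e^{-\tau}-\tau^3$. Let $\beta\to0$ with
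\[
\beta sn\to A:=\tau e^v,\qquad\beta sd\to B:=ve^v(2-e^{-\tau}).
\]
We have $\log(2-e^{-\tau})=\tau-\tau^2+\tau^3+O(\tau^4)$ and $\tau/(2-e^{-\tau})=\tau-\tau^2+\frac32\tau^3+O(\tau^4)$. Hence
\[
\beta\Delta\to c=\frac{e^v(2-e^{-\tau})}{s_*}\Big(v+\frac\tau{2-e^{-\tau}}\Big)=c_*\Big(1-\frac{\tau^3}2+O(\tau^4)\Big)<c_*.
\]
For a block $H$ let $j_H=|\eta\cap H\cap V^+|-|\eta\cap H\cap V^-|$, and choose
\[
\psi=\sum_H\big[(1-\tau)j_H+\tau\operatorname{sgn}j_H\big].
\]
For a free $x\in V^\pm$, we have $u_x=\pm1$ if its block is empty, and $u_x=\pm(1-\tau)$ otherwise. Thus $R_{xz}=(1+s)\theta\tau^2$ if $x,z$ lie on the same side of an empty block, and $R_{xz}=0$ otherwise.

For fixed $x$, consider $\beta s$ times each of the following:
\begin{enumerate}
\item the number of free external neighbours of $x$;
\item the sum of $|u_y|$ over these neighbours;
\item the number of vertices on the side of $x$ in its block that have no occupied external neighbour.
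\end{enumerate}
Each of these sums has at most $\Delta$ terms and depends on $O(\Delta^2)$ vertices. Adding a vertex other than $x$ changes at most two terms. By \eqref{eq:PI}, all three variances are $O(\beta)$.

Along a subsequence, let the means of the first and third variables tend to $v'$ and $\tau'$. By \eqref{eq:poisson}, $\tau'=Ae^{-v'}$. Given the configuration outside a block, the partition function of the block tends to $2e^{\tau'}-1$ in probability. Hence $\nu(x\in F)\to e^{-v'}/(2-e^{-\tau'})$, and so $B=v'e^{v'}(2-e^{-\tau'})$. After substituting $\tau'=Ae^{-v'}$, the right side has logarithmic derivative $1/v'+1-\tau'/(2e^{\tau'}-1)>0$ in $v'$. Therefore $(v',\tau')=(v,\tau)$.

It follows that, given $x\in F$, the block of $x$ is empty with limiting probability $e^{-\tau}$. The conditional moments of $|u_x|$ tend to $m_k=e^{-\tau}+(1-e^{-\tau})(1-\tau)^k$, and the second variable tends to $vm_1$. Two adjacent vertices of a block can both be free only if the block is empty. Lemma \ref{lem:identity} now gives
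\[
2s\,m_2\lim\frac\cB\cA=(s+\theta)m_2-v\big[(1-\theta)m_2+2m_1^2\big]-\tau e^{-\tau}(3-\theta)+(1+s)\tau^3e^{-\tau}.
\]
The four terms come from $\cN[\theta+\sigma^2]$, the external edges, the edges inside blocks, and $\cR$. We have $s+\theta=(3-\theta)\ell_*$, $m_2=1-2\tau^2+O(\tau^3)$ and $m_2-m_1^2=\tau^3+O(\tau^4)$. So the right side equals
\[
(2\ell_*+s+\theta-2)\tau^3+O(\tau^4),
\]
which is negative for small $\tau$ by \eqref{eq:num}.\qed

\subsection{Related problems}
Let $c_{\mathrm{all}}$ be the supremum of the $c$ such that $\beta\Delta\le c$ implies $\rice\ge0$ on all graphs of sufficiently large maximum degree. Theorem \ref{thm:main} shows that $\frac54\le c_{\mathrm{all}}<c_*$. We do not know its value, and we do not expect $\frac54$ to be optimal. For the regular bipartite graphs in (ii) and $c<c_*$, we determine the asymptotic curvature only up to a factor $3$.

\appendix

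\section{Proof of Proposition \ref{prop:edgeA}}\label{app:A}
Set
\[
n=\theta-\tfrac25p-\tfrac15q>0,\qquad X=\tfrac{11}{15}\theta+\tfrac{11}{20}\theta_2-0.4645,\qquad Y=\Theta(\tfrac14,s)+\tfrac19.
\]
By Lemma \ref{lem:basic}(2),(4) and $\frac8{25}+\frac1{30}+\frac19<0.4645$,
\[
G_h(s,\ts)=\big[\tfrac45\theta-\tfrac15\theta_1+\tfrac{11}{20}\theta_2-\tfrac8{25}\big]+\big[\ts\theta_1+\tfrac14\theta_2\big]\ge X+\tilde Y.
\]
It suffices to prove $XY\ge n^2$. Indeed, then $X>0$, so $h\ge\theta_1$ by letting $\ts\to0$. Moreover, by Cauchy--Schwarz,
\[
\sqrt{(X+\tilde Y)(Y+\tilde X)}\ge\sqrt{XY}+\sqrt{\tilde X\tilde Y}\ge n+\tilde n.
\]
Put $a=s^{1/3}$, so that $p\ge a^2/\sqrt2$ and $\theta_2\ge1/(2a)$.

\paragraph*{Case $s\le1$}
Using $s\le a^2\le\sqrt s$, $\theta\le\frac16(1+4\sqrt s+s)$ and $Y\ge\frac12\sqrt s+\frac19$, we find
\[
X-n\ge0.26a^2+\frac{0.275}a-0.509,\qquad n-Y\le\frac1{18}-0.149a^2.
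\]
The inequality $Aa^2+B/a\ge3(AB^2/4)^{1/3}$ gives $X-n\ge0.51-0.509>0$. If $n\le Y$ we are done. Otherwise $n/Y\le\frac32$, since $Y\ge\frac19$, and
\[
X-\frac{n^2}Y\ge X-n-\frac32(n-Y)\ge0.48a^2+\frac{0.275}a-0.593\ge0.62-0.593>0.
\]

\paragraph*{Case $s\ge1$}
Here $p^2=\theta^2-\theta+\theta_1\ge(\theta-\frac12)^2+\frac14$. By Cauchy--Schwarz, $p\ge\frac{12}{13}(\theta-\frac12)+\frac5{26}$, and so $n\le(41\theta-6)/65$. Since $Y\ge\frac{11}{18}\theta$ and $\theta\ge a\ge1$, we get $n^2/Y\le0.652\,\theta-0.176$. Therefore
\[
X-\frac{n^2}Y\ge0.081a+\frac{0.275}a-0.289\ge0.298-0.289>0.
\]
This concludes the proof.\qed

\section{Proof of Proposition \ref{prop:edgeB}}\label{app:B}
Primes denote derivatives in $t=\log s$. Let
\[
\bar\theta=\frac\theta s=\frac{\sigma^2}\theta,\qquad P=\frac{\theta_1}\theta=\frac1{1-s}+\frac1t.
\]
Then $(\log\theta)'=1-P$ and $(\log\bar\theta)'=-P$. Since $\log\theta$ is strictly convex, $P'<0$. Also $P=\frac12$ at $s=1$.

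\begin{lemma}\label{lem:concave}
$P$ is an increasing concave function of $\bar\theta$.
\end{lemma}
\begin{proof}
Let $\alpha_0+\alpha_1\bar\theta$ be the tangent at any point $t_0$, so that $\alpha_1=-P'/(P\bar\theta)>0$ and $\alpha_0=P+P'/P$ at $t_0$. The function
\[
\alpha_0\theta+\alpha_1\sigma^2-\theta_1=\int_{-1}^1k(a)e^{at}\,da
\]
has a double zero at $t_0$. Here $k=\alpha_1(1+a)>0$ on $(-1,0)$, and $k$ is affine on $(0,1)$. The measure $k(a)e^{at_0}da$ annihilates affine functions, so $k$ changes sign at least twice. Thus $k$ is negative exactly on an interval $(0,a_0)$. The convex function $a\mapsto e^{a(t-t_0)}$, minus its affine interpolant at $0$ and $a_0$, has the same sign as $k$. Hence the integral is non-negative for all $t$, that is, $P\le\alpha_0+\alpha_1\bar\theta$.
\end{proof}

For $s\in[0.328,0.329]$ we have $0.5907<P<0.5911$, $0.078<-P'<0.079$ and $\bar\theta>1.83$. So the tangent at $s_*$ has $\alpha_0<0.46$ and $\alpha_1<0.074$. With \eqref{eq:num2}, this gives
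\[
h-\theta_1\ge g:=g_0\theta+g_1\sigma^2,\qquad g_0=\gamma-\alpha_0>0.054,\qquad g_1=\gamma(1-b)-\alpha_1>0.216.
\]
The functions $h-\theta_1$ and $g$ agree to first order at $s_*$. Since $G_h(s,\ts)\ge g+\ts\theta_1$, by Cauchy--Schwarz it remains to prove
\begin{equation}\label{eq:goal}
\mu(\tilde\sigma\varphi+\sigma\tilde\varphi)+\sqrt{g\tilde g}+p\tilde p\ge\theta+\tth.
\end{equation}

\paragraph*{Case $\max\{s,\ts\}\ge1$}
For any value of $s$, put $z=\sqrt\theta$. Then $\sqrt s\ge2z-1$ by Lemma \ref{lem:basic}(3), and $1-b\ge\frac9{16}$. Hence
\[
\varphi=z\sqrt{(1-b)z^2+s}\ge z\big(\tfrac35\cdot\tfrac34z+\tfrac45\sqrt s\big)\ge2.05z^2-0.8z,
\]
and so $\theta-\mu\varphi\le0.48z-0.23z^2\le0.251$.

Now assume $s\ge1$ and write $\ts=e^r$. Then $\mu\varphi\ge0.75$, $\sqrt{g\tilde g}\ge0.24\,\tilde\sigma$ and $p\tilde p\ge\frac12e^{2r/3}$. The left side of \eqref{eq:goal} minus the right side is therefore at least
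\[
-0.502+0.75(\tilde\sigma-1)+0.24\,\tilde\sigma+\tfrac12e^{2r/3}\ge-0.262+0.99\Big(\frac{r^2}{24}+\frac12e^{2r/3}\Big).
\]
Since $\frac12e^{2r/3}\ge e^{-1}(1+r/3)$, the last bracket is at least $\frac1e-\frac2{3e^2}>0.277$. The expression is thus positive.

\paragraph*{Case $s,\ts\le1$}
Define
\[
\Phi_1=2\mu\sqrt\Lambda,\qquad\Phi_2=\frac g\theta,\qquad\Phi_3=\frac{s\theta_1}\theta,\qquad
\xi=\frac12\log\frac{\varphi\tilde\sigma}{\sigma\tilde\varphi},\qquad\zeta=\frac12\log\frac\theta\tth.
\]
After division by $\sqrt{\theta\tth}$, inequality \eqref{eq:goal} reads
\[
\sqrt{\Phi_1\tilde\Phi_1}\,(\cosh\xi-1)+\sum_{i=1}^3\sqrt{\Phi_i\tilde\Phi_i}\ge2(\cosh\zeta-1)+2.
\]
Because $1.2\cdot1.3^2>2$, it follows from the three bounds
\begin{equation}\label{eq:three}
\Phi_1\ge1.2,\qquad|\xi|\ge1.3|\zeta|,\qquad\sum_i\sqrt{\Phi_i\tilde\Phi_i}\ge2.
\end{equation}

\emph{First bound.} We have $\theta\ge e^{t/2}\ge e^{-1}(2+t/2)$ and $(1-b)\sigma^2\ge\frac12+t^2/24$. Hence $\Lambda\ge\frac2e+\frac12-\frac3{2e^2}>1$, and $\mu>0.6$.

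\emph{Second bound.} It suffices that
\[
\frac{\varphi^2}{\sigma^2\theta^{2.6}}=(1-b)\frac s{\theta^{2.6}}+\frac{s^2}{\theta^{3.6}}
\]
be increasing for $s\le1$. With $y=P-\frac12\ge0$, its derivative has the sign of
\[
(1-b)\bar\theta\,(2.6y-0.3)+0.2+3.6y.
\]
This is positive if $2.6y\ge0.3$. At $s=\frac15$ we have $y>0.128$ and $\bar\theta<2.49$. In the remaining case, therefore, $s>\frac15$, and Lemma \ref{lem:concave} gives $\bar\theta\le1+12y$. The expression is then at least $0.57(1+12y)(2.6y-0.3)+0.2+3.6y>0$.

\emph{Third bound.} Write $\simeq$ for agreement to first order at $s_*$. The functions $sb\sigma^2/\ell_*$ and $s_*\Lambda$ are equal at $s_*$, and twice their geometric mean is $\theta\Phi_1$. Thus
\[
\theta\Phi_1\simeq\frac{sb\sigma^2}{\ell_*}+s_*\Lambda,\qquad\theta(\Phi_2+\Phi_3)\simeq\gamma\Lambda+\theta^2-\theta.
\]
We have $\gamma+s_*=s_*/\ell_*$ and $3-\theta=(1+\bar\theta)s/\ell(s)$. Also $b\bar\theta/\ell_*=(1+\bar\theta)/(1+\ell_*)$ at $s_*$. Therefore, by \eqref{eq:stat},
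\[
\Phi_1+\Phi_2+\Phi_3-2\simeq(1+\bar\theta)\Big[\frac{s_*}{\ell_*}-\frac s{\ell(s)}+\frac{s-s_*}{1+\ell_*}\Big]\simeq0.
\]
So the weights $\omega_i=\Phi_i(s_*)/2$ sum to $1$, and $H=\sum_i\omega_i\log(\Phi_i/\Phi_i(s_*))$ satisfies $H\simeq0$. Up to an additive constant,
\[
H=\Big(\frac{\omega_1}2-\omega_3\Big)\log\theta+\frac{\omega_1}2\log\big(1+(1-b)\bar\theta\big)+\omega_2\log(g_0+g_1\bar\theta)+\omega_3\log(s\theta_1).
\]
Each logarithm is convex in $t$, since its argument is a positive mixture of exponentials. The coefficients are positive, because $\omega_1\ge0.6$ and $\omega_3\le s_*/2<0.17$. Hence $H$ is convex, and $H\ge0$. The weighted AM--GM inequality gives
\[
\sum_i\sqrt{\Phi_i\tilde\Phi_i}\ge2e^{(H+\tilde H)/2}\ge2.
\]
This proves \eqref{eq:three} and the proposition.\qed

\end{document}
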